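\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{A Short Proof of Warped Product Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Petersen and Wylie proved that a complete simply connected manifold on
which $\Hess w=wq$ has two independent solutions is a warped product whose
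fiber is a space form. We give a short proof of their theorem. A first
integral of the equation makes the evaluation map equivariant, and the base
is the preimage of a ray under this map. The one case where the first
integral can fail is settled by a single Killing field. The description of
the solutions comes out of the same construction, and we also recover the
uniqueness theorem for warped products over a fixed base.
\end{abstract}

\maketitle

\section*{Introduction}

To a smooth symmetric $2$-tensor $q$ on a connected Riemannian manifold
$(M,g)$ one associates the vector space
\[
W(M;q)=\set{w\in C^\infty(M):\Hess w=wq}.
\]
The case where $q$ is a multiple of $g$ goes back to Obata \cite{Obata} and
Tashiro \cite{Tashiro}. Other choices of $q$ give static potentials
\cite{Corvino} and the warping functions of Einstein metrics \cite{HPW2}.
He, Petersen and Wylie \cite{HPW} found the structure of $M$ for an arbitrary
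$q$ with $\dim W(M;q)\geq2$. Our purpose is to simplify their proof. We keep
their terminology.

\begin{defn*}
Let $(B,g_B)$ be a Riemannian manifold, possibly with boundary, and let
$u\geq0$ be a smooth function whose zero set is $\partial B$. The triple
$(B,g_B,u)$ is a \emph{base space} if $u^{-1}\Hess u$ extends smoothly to $B$
and $\abs{\nabla u}=1$ along $\partial B$.
\end{defn*}

\begin{defn*}
Let $(F^k,g_F)$ be a space form, of radius one if it is a sphere, and let
$\tau\in C^\infty(F)$. The triple $(F,g_F,\tau)$ is a \emph{fiber space} if
$\dim W(F;-\tau g_F)=k+1$.
\end{defn*}

We write $M=B\times_uF$ if there is a smooth surjection
$\Psi:B\times F\to M$ with
\[
\Psi^*g=g_B+u^2g_F
\]
that collapses $\set{b}\times F$ to a point for each $b\in\partial B$ and
makes no other identifications. In particular $\Psi$ is an isometry from
$\mathrm{int}B\times F$ onto an open dense subset of $M$.

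The main theorem of \cite{HPW} and its companion read as follows. We state
them in their strong form, for any subspace of solutions.

\begin{thma}
Suppose that $(M,g)$ is complete and simply connected, and that
$W\subset W(M;q)$ is a subspace of dimension $k+1\geq2$. Then
\[
M=B\times_uF
\]
for a simply connected base space $(B,g_B,u)$ and a $k$-dimensional fiber
space $(F,g_F,\tau)$. If $k>1$ or $\partial B\neq\emptyset$, then $\tau$ is
constant.
\end{thma}

\begin{thmb}
In the splitting constructed for Theorem A,
\[
W=\set{uv: v\in W(F;-\tau g_F)}.
\]
\end{thmb}

The only earlier proof of these statements that we know of is the one in
\cite{HPW}. It builds two orthogonal foliations and identifies the leaves of
one of them from the classification of maximally symmetric spaces. It then
splits $M$ by the theorem of Blumenthal and Hebda \cite{BH}, with further
monodromy and homotopy arguments when the solutions have a common zero.
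After that, Ricci curvature computations determine $q$, and a separate
analysis of the equation on a warped product determines $W$. As a
consequence of all this, \cite[Proposition 8.1]{HPW} shows that for a
suitable function $\kappa$ the expression
\[
\mu(v,w)=g(\nabla v,\nabla w)+\kappa vw,\qquad v,w\in W,
\]
is constant on $M$ when $k>1$ or $\partial B\neq\emptyset$.

We prove the constancy of $\mu$ first, by applying $d^2=0$ twice. In a basis
$w_0,\dots,w_k$ of $W$ that diagonalizes $\mu$, everything else can then be
written down:
\[
B=\set{w_1=\dots=w_k=0,\ w_0\geq0},\qquad u=w_0|_B,
\]
and $F$ is a quadric in $\Real^{k+1}$. The splitting is the lift to $M$ of
polar coordinates on the cone over $F$. It covers the boundary of $B$ along
with the interior, and it displays each solution in the form $uv$. No
foliation, decomposition theorem or curvature formula is needed for Theorems
A and B.

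\begin{rem*}
Several ingredients are borrowed. The form $\mu$, the Killing fields
$v\nabla w-w\nabla v$ and the group that they generate all appear in
\cite{HPW}. For static potentials these fields are in \cite{Lafontaine}, and
the eigenvector property in the proof of Lemma \ref{lem:alpha} is in
\cite{MiaoTam} in dimension three. The work closest to our global argument is
that of Sheng and Yi \cite{ShengYi} on $n$-manifolds with $n$ independent
boundary static potentials. Having shown that the curvature is constant, they
use $\mu$ and the equivariance of the evaluation map to find the isotropy
groups and obtain warped product coordinates over an interval. Theorem
\ref{thm:quadric} uses the same mechanism, which Proposition
\ref{prop:constant} makes available for every $q$ and every dimension of the
base. The first half of the proof of Theorem \ref{thm:line} is the classical
splitting along a static Killing field, see \cite[Chapter 12]{ONeill} and
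\cite[Proposition 2.2]{GO}.
\end{rem*}

The application given in \cite{HPW} also becomes shorter, because it is
enough to split $M$ with the span of the two warping functions.

\begin{thmc}
Let $w_1,w_2$ be smooth positive functions on a complete manifold $(M,g)$,
and let $E_i=M\times_{w_i}N_i$, where $N_1,N_2$ are simply connected space
forms of dimension $d$. Suppose that the scalar curvatures of $E_1$ and $E_2$
agree as functions on $M$ and that their Ricci tensors agree on $TM$. Then
either
\begin{enumerate}
\item $E_1$ is isometric to $E_2$, or
\item $d=1$ and $E_i=B\times_u\Sigma_i$ over a common base space, where the
surfaces $\Sigma_i=(\Real^2,dt^2+v_i^2(t)dx^2)$ have the same Gauss curvature
at each $(t,x)$ but are not isometric.
\end{enumerate}
For compact $M$ the first alternative holds.
\end{thmc}

Section 1 records two elementary lemmas and describes the model fibers.
Section 2 establishes the first integral. Theorems A and B are proved together
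in Section 3, and Theorem C is deduced in Section 4.

\medskip
\section{Basic Facts and Model Spaces}

From now on $(M,g)$ is complete and connected, and $Q$ is the self-adjoint
operator given by $g(QX,Y)=q(X,Y)$. The restriction $f=w\circ\gamma$ of a
solution to a geodesic satisfies
\begin{equation}\label{eq:ode}
f''=q(\gamma',\gamma')f.
\end{equation}

\begin{lem}\label{lem:jet}
If $w\in W(M;q)$ is not identically zero, then $dw\neq0$ at every zero of
$w$. Hence $\set{w\neq0}$ is dense, and $\dim W(M;q)\leq\dim M+1$.
\end{lem}

\begin{proof}
We argue as in \cite{Corvino}. If $w$ and $dw$ vanish at $p$, then by
(\ref{eq:ode}) $w$ vanishes on all geodesics through $p$, and these cover
$M$.
\end{proof}

\begin{lem}\label{lem:killing}
For $v,w\in W(M;q)$ the field $K_{v,w}=v\nabla w-w\nabla v$ is Killing.
\end{lem}

\begin{proof}
The Hessian terms cancel when we differentiate, leaving the skew-symmetric
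operator
\begin{equation}\label{eq:DK}
\nabla_XK_{v,w}=g(\nabla v,X)\nabla w-g(\nabla w,X)\nabla v.\qedhere
\end{equation}
\end{proof}

We need two textbook facts about transformation groups.
\begin{enumerate}
\item[(G1)] The isometries of a complete connected manifold form a Lie group
acting smoothly, whose one-parameter subgroups are the flows of the Killing
fields \cite[Chapter VI, Theorem 3.4]{KN}. So the flows of any Lie algebra
of Killing fields generate a connected Lie subgroup with that Lie algebra.
\item[(G2)] If a connected Lie group $G$ acts smoothly and transitively on a
manifold $F$ with isotropy group $H$, then $F$ is diffeomorphic to $G/H$. If
$F$ is simply connected, then $H$ equals its identity component $H_0$, since
$G/H_0\to G/H$ is a covering.
\end{enumerate}

Finally we recall the linear models of the space forms. Let $y_0,\dots,y_k$
be the coordinates and $e_0,\dots,e_k$ the standard basis of $\Real^{k+1}$.
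The indices $i,j$ run from $1$ to $k$, and $a$ runs from $0$ to $k$. For
$\tau\in\set{1,0,-1}$ set
\[
P(y)=y_0^2+\tau\sum_iy_i^2,
\]
and let $F_\tau$ be the component of $\set{P=1}$ through $e_0$, with the
metric $g_F$ induced by $\tau\,dy_0^2+\sum_i dy_i^2$. This is the unit
sphere, the Euclidean hyperplane $y_0=1$, or hyperbolic space. The flows of
the linear vector fields
\[
L_i=y_0\partial_i-\tau y_i\partial_0,\qquad
L_{ij}=y_i\partial_j-y_j\partial_i
\]
generate the group $G_\tau=SO(k+1)$, $SO(k)\ltimes\Real^k$ or $SO_0(1,k)$,
which acts transitively and isometrically on $F_\tau$. The coordinate
functions satisfy $\Hess y_a=-\tau y_ag_F$ on $F_\tau$, so Lemma
\ref{lem:jet} gives
\begin{equation}\label{eq:model}
W(F_\tau;-\tau g_F)=\mathrm{span}\set{y_0,\dots,y_k}.
\end{equation}
Thus $(F_\tau,g_F,\tau)$ is a fiber space.

\medskip
\section{The First Integral}

Fix a subspace $W\subset W(M;q)$ of dimension $k+1\geq2$, and put
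\[
W_p=\set{w\in W:w(p)=0},\qquad S=\set{p\in M:W_p=W}.
\]
By Lemma \ref{lem:jet} the open set $M-S$ is dense, and for $p\notin S$ the
space $\mathcal F_p=\set{\nabla w|_p:w\in W_p}$ has dimension $k$.

The following observation will be used twice. Let $0\neq w\in W$, let $m$ be
a positive integer, and let $\beta$ be a smooth $1$-form on an open set. Then
\begin{equation}\label{eq:closed}
d(w^m\beta)=0\quad\Longrightarrow\quad dw\wedge\beta=0
\ \text{ at the zeros of }w.
\end{equation}
Indeed, $m\,dw\wedge\beta+w\,d\beta$ vanishes where $w\neq0$, and hence
everywhere by density.

\begin{lem}\label{lem:alpha}
There are a locally bounded function $\kappa$ on $M$, smooth on $M-S$, and a
smooth $1$-form $\alpha$ on $M-S$ such that
\begin{align}
d\left(\abs{\nabla w}^2+\kappa w^2\right)&=w^2\alpha
&&\text{on $M-S$, for all }w\in W,\label{eq:dmu}\\
dw\wedge\alpha&=0&&\text{at $p\notin S$, for all }w\in W_p.\label{eq:wedge}
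\end{align}
\end{lem}

\begin{proof}
Apply (\ref{eq:closed}) to the exact form
$d\abs{\nabla w}^2=2w\,q(\nabla w,\cdot)$. It says that, for $p\notin S$,
every nonzero vector in $\mathcal F_p$ is an eigenvector of $Q$. So $Q$ acts
on $\mathcal F_p$ as a scalar, which we call $-\kappa(p)$. On $S$ we set
$\kappa=0$. Then $\abs{\kappa}\leq\Vert Q\Vert$ everywhere.

Given $p\notin S$, choose $v\in W-W_p$ and $0\neq z\in W_p$. The field
$K=K_{v,z}$ is nonzero near $p$. Its value at a point $x$ near $p$ is the
gradient of $v(x)z-z(x)v\in W_x$, and so lies in $\mathcal F_x$. Hence
$\kappa=-q(K,K)/\abs{K}^2$ is smooth near $p$.

The linear map $w\mapsto(Q+\kappa)\nabla w|_p$ vanishes on $W_p$, so it
factors through $w\mapsto w(p)$. That is, there is a vector field $\xi$ on
$M-S$ with
\[
(Q+\kappa)\nabla w=w\,\xi\quad\text{for all }w\in W.
\]
It is smooth, as it equals $(Q+\kappa)\nabla v/v$ near $p$. Now
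\[
d\left(\abs{\nabla w}^2+\kappa w^2\right)
=2w\,g\big((Q+\kappa)\nabla w,\cdot\big)+w^2d\kappa
=w^2\big(2g(\xi,\cdot)+d\kappa\big).
\]
This defines $\alpha$ and proves (\ref{eq:dmu}). Since $w^2\alpha$ is exact,
(\ref{eq:closed}) gives (\ref{eq:wedge}).
\end{proof}

\begin{prop}\label{prop:constant}
If $k>1$ or $S\neq\emptyset$, then
$\mu(v,w)=g(\nabla v,\nabla w)+\kappa vw$ is constant on $M$ for all
$v,w\in W$.
\end{prop}

\begin{proof}
By polarization it suffices to treat $\mu(w,w)$. This function is continuous
on all of $M$, because $\kappa$ is locally bounded and $w$ vanishes on $S$.

If $S=\emptyset$ and $k>1$, then at each point (\ref{eq:wedge}) holds for two
independent covectors $dw$. So $\alpha=0$, and (\ref{eq:dmu}) gives the claim.

Otherwise fix $x\in S$. Given $p\notin S$, let $\gamma:[0,1]\to M$ be a
geodesic from $x$ to $p$. Let $f$ solve (\ref{eq:ode}) with $f(0)=0$ and
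$f'(0)=1$. Every element of $W$ restricts on $\gamma$ to a constant multiple
of $f$. Since $p\notin S$, it follows that $f(1)\neq0$ and that $\gamma$
meets $S$ only at the finitely many zeros of $f$. Choose $0\neq z\in W_p$.
As $f(1)\neq0$, the function $z$ vanishes identically on $\gamma$. At the
points of $\gamma$ outside $S$, Lemma \ref{lem:jet} and (\ref{eq:wedge}) then
show that $\alpha$ is a multiple of $dz$, whence $\alpha(\gamma')=0$. By
(\ref{eq:dmu}) and continuity, $\mu(w,w)$ has the same value at $p$ as at
$x$. The claim follows since $M-S$ is dense.
\end{proof}

\medskip
\section{Construction of the Warped Product}

We now prove Theorems A and B, beginning with the case in which Proposition
\ref{prop:constant} applies. Here $M$ need not be simply connected.

\begin{thm}\label{thm:quadric}
If $k>1$ or $S\neq\emptyset$, then $M=B\times_uF_\tau$ for some
$\tau\in\set{1,0,-1}$, and $W$ is spanned by $uy_0,\dots,uy_k$. Here
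$(B,g_B,u)$ is a base space, $B$ is a retract of $M$, and $\partial B=S$. If
$S\neq\emptyset$, then $\tau=1$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:constant}, $\mu$ is a symmetric bilinear form on
$W$. It is positive definite on every $W_p$, since
$\mu(w,w)=\abs{\nabla w}^2(p)$ for $w\in W_p$. Fix $o\notin S$ and a
$\mu$-orthonormal basis $w_1,\dots,w_k$ of $W_o$. Let $w_0$ span the
$\mu$-orthogonal complement of $W_o$, scaled so that $w_0(o)>0$ and
$\tau=\mu(w_0,w_0)\in\set{1,0,-1}$. If there is a point $x\in S$, then
$W=W_x$ and so $\tau=1$. Put $F=F_\tau$ and
\[
\Phi=(w_0,\dots,w_k):M\to\Real^{k+1}.
\]

\smallskip
\textsc{Step 1.} \emph{The image of $\Phi$ lies in the cone
$[0,\infty)\cdot F$.}
For $\tau=1$ the cone is all of $\Real^{k+1}$. Let $\tau\leq0$, so that
$S=\emptyset$. Write $y=\Phi(p)\neq0$ and $r^2=\sum_iy_i^2$. If $r=0$, then
$P(y)=y_0^2>0$. If $r\neq0$, then $w=r^2w_0-y_0\sum_iy_iw_i$ is a nonzero
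element of $W_p$, and
\[
0<\mu(w,w)=\tau r^4+y_0^2r^2=r^2P(y).
\]
Thus $w_0^2\geq P\circ\Phi>0$ on $M$, and $w_0>0$ by connectedness. Hence
$\Phi$ maps into $\set{P>0,\ y_0>0}=(0,\infty)\cdot F$.

\smallskip
\textsc{Step 2.} \emph{The base.}
Along $Z=\set{w_1=\dots=w_k=0}$ we have
\begin{equation}\label{eq:frame}
g(\nabla w_i,\nabla w_a)=\mu(w_i,w_a)=\delta_{ia},\qquad \Hess w_i=0.
\end{equation}
So $Z$ is a totally geodesic submanifold with orthonormal normal frame
$\nabla w_1,\dots,\nabla w_k$, and $\nabla w_0$ is tangent to it. The zero
set of $w_0|_Z$ is $S$, and there $\abs{\nabla w_0}^2=\tau=1$. Therefore
\[
B=Z\cap\set{w_0\geq0}=\Phi^{-1}\big([0,\infty)\,e_0\big)
\]
is a manifold with boundary $S$. With the induced metric $g_B$, the function
$u=w_0|_B$ satisfies $\Hess_Bu=u\,q|_{TB}$. Hence $(B,g_B,u)$ is a base space.

\smallskip
\textsc{Step 3.} \emph{The group.}
For $v,w,z\in W$ we have
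\begin{equation}\label{eq:action}
K_{v,w}z=v\,g(\nabla w,\nabla z)-w\,g(\nabla v,\nabla z)
=\mu(w,z)v-\mu(v,z)w\in W,
\end{equation}
because the terms containing $\kappa$ cancel. A Killing field $K$ satisfies
$[K,\nabla w]=\nabla(Kw)$. If it preserves $W$, then
$[K,K_{v,w}]=K_{Kv,w}+K_{v,Kw}$. So the fields $K_i=K_{w_0,w_i}$ and
$K_{ij}=K_{w_i,w_j}$ span a Lie algebra. Let $G$ be the connected group of
isometries given by (G1). It fixes $S$ pointwise, as all these fields vanish
there.

Equation (\ref{eq:action}) says that $d\Phi(K_i)=L_i\circ\Phi$ and
$d\Phi(K_{ij})=L_{ij}\circ\Phi$. Passing to flows, we find for each $h\in G$
a matrix $\rho(h)\in G_\tau$ with
\[
\Phi\circ h=\rho(h)\,\Phi.
\]
Since $\Phi(M)$ spans $\Real^{k+1}$, this identity determines $\rho(h)$ and
shows that $\rho$ is a smooth homomorphism. Its image contains the flows of
the $L_i$ and $L_{ij}$, so $G$ acts transitively on $F$.

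We claim that the isotropy group $H\subset G$ of $e_0$ fixes $B$ pointwise.
As $L_i(e_0)=e_i$ and $L_{ij}(e_0)=0$, the Lie algebra of $H$ is spanned by
the $K_{ij}$, and these vanish on $B$. So it is enough to see that $H$ is
connected. For $k>1$ this is (G2). For $k=1$ there is a point $x\in S$, the
group $G$ is the flow $\phi_s$ of $K_1$, and $\rho(\phi_s)$ is the rotation
through the angle $s$. The vectors $\nabla w_0,\nabla w_1$ are orthonormal at
$x$. By (\ref{eq:DK}), $d\phi_s|_x=\exp(s\nabla K_1|_x)$ rotates their span
through the angle $s$ and fixes its orthogonal complement. Thus the isometry
$\phi_{2\pi}$ fixes $x$ and $T_xM$. It is therefore the identity, and $H$ is
trivial.

\smallskip
\textsc{Step 4.} \emph{The splitting.}
By Step 3 the map $(b,h)\mapsto h(b)$ descends from $B\times G$ to a smooth
map
\[
\Psi:B\times F\to M,\qquad \Psi\big(b,\rho(h)e_0\big)=h(b).
\]
Since $\Phi(b)=u(b)e_0$, it satisfies
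\begin{equation}\label{eq:polar}
\Phi\big(\Psi(b,y)\big)=u(b)\,y.
\end{equation}
By Step 1, every $p\in M$ has $\Phi(p)\in[0,\infty)\rho(h)e_0$ for some
$h\in G$. Then $h^{-1}(p)\in B$, so $\Psi$ is onto. Suppose that
$\Psi(b,y)=\Psi(b',y')$. Applying $P$ to (\ref{eq:polar}) gives $u(b)=u(b')$.
If this number is positive, then $y=y'$ and hence $b=b'$. If it is zero, then
$b,b'\in S$ are fixed by $G$, so $b=\Psi(b,y)=\Psi(b',y')=b'$. Thus $\Psi$
collapses the fibers over $\partial B$ and makes no other identifications.

At $(b,e_0)$ the differential of $\Psi$ is the inclusion on $T_bB$, and it
sends the orthonormal basis $e_1,\dots,e_k$ of $T_{e_0}F$ to the vectors
$K_i|_b=u(b)\nabla w_i|_b$. By (\ref{eq:frame}),
\[
\Psi^*g=g_B+u^2g_F
\]
along $B\times\set{e_0}$. Both sides are invariant under the transitive
action of $G$ on the second factor, so they agree everywhere. Hence
$M=B\times_uF$, and (\ref{eq:polar}) reads $w_a=uy_a$.

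If $S=\emptyset$, then $\Psi$ is a diffeomorphism. If $x\in S$, then $\Psi$
is proper, because $F$ is compact, $B$ is closed in $M$, and $\Psi(b,y)$ and
$b$ have the same distance from $x$. In both cases $\Psi$ is a quotient map,
so $\Psi(b,y)\mapsto b$ is a continuous retraction of $M$ onto $B$.
\end{proof}

In the remaining case $\mu$ need not be constant, but there is only one
Killing field to consider.

\begin{thm}\label{thm:line}
Let $k=1$ and $S=\emptyset$. Assume that $M$ is simply connected or that $W$
contains a positive function. Then $M=B\times_u\Real$ for a base space
without boundary, and $W=\set{uv(t):v''=-\tau v}$ for some
$\tau\in C^\infty(\Real)$.
\end{thm}

\begin{proof}
Take a basis $w_0,w_1$ of $W$ and let $K=K_{w_0,w_1}$. At each point $p$ this
field is the gradient of a nonzero element of $W_p$, so $u=\abs{K}$ is
positive. The dual form $\theta=w_0dw_1-w_1dw_0$ satisfies
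$\theta\wedge d\theta=0$. Since $K$ is Killing, its flow $\phi_s$ preserves
$u$ and $\theta$, and Cartan's formula gives $i_Kd\theta=-d(u^2)$. Therefore
\[
0=i_K(\theta\wedge d\theta)=u^2d\theta-d(u^2)\wedge\theta
=u^4\,d(u^{-2}\theta).
\]

Suppose that $u^{-2}\theta=dt$ for a function $t$, as is the case when $M$ is
simply connected. Then $t\circ\phi_s=t+s$, and $K$ is normal to the
hypersurface $B=t^{-1}(0)$. The map $\Psi(b,s)=\phi_s(b)$ is a diffeomorphism
$B\times\Real\to M$, with inverse $p\mapsto(\phi_{-t(p)}(p),t(p))$. As the
$\phi_s$ are isometries, $\Psi^*g=g_B+u^2dt^2$.

The functions $v_a=w_a/u$ satisfy
\[
v_0\,dv_1-v_1\,dv_0=dt.
\]
Differentiating gives $dv_0\wedge dv_1=0$, and hence $dv_a\wedge dt=0$. Since
$B$ is connected, $v_a$ depends only on $t$, and $v_0v_1'-v_1v_0'=1$. It
follows that $v_0v_1''=v_1v_0''$. As $v_0$ and $v_1$ have no common zero,
$v_a''=-\tau v_a$ for a single smooth function $\tau$, and $v_0,v_1$ form a
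basis of solutions of this equation. Finally $B$ is totally geodesic, being a
slice of a warped product, and $u|_B$ is the restriction of an element of
$W$. So $\Hess_Bu=u\,q|_{TB}$.

It remains to find $t$ when $W$ contains a positive function, which we take
to be $w_0$. Apply the above to the universal cover. There
$w_1/w_0=(v_1/v_0)(t)$, and $(v_1/v_0)'=v_0^{-2}>0$. The deck transformations
preserve $w_1/w_0$, so they preserve $t$, and $t$ descends to $M$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
If $k>1$ or $S\neq\emptyset$, use Theorem \ref{thm:quadric} and
(\ref{eq:model}). In this case $\tau$ is constant. Otherwise use Theorem
\ref{thm:line}, where $k=1$, $\partial B=\emptyset$ and the fiber space is
$(\Real,dt^2,\tau)$. In both cases $B$ is a retract of $M$, so it is
connected and simply connected.
\end{proof}

\begin{rem*}
The fibers are tangent to the spaces $\mathcal F_p$, so this is the same
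splitting as in \cite{HPW}. For manifolds that are not simply connected it
is obtained in \cite[Section 6]{HPW} by descent from the universal cover. The
use of the monotonicity of $v_1/v_0$ above is taken from there.
\end{rem*}

\medskip
\section{Proof of Theorem C}

In this section $i\in\set{1,2}$. Let $h_i$ be the metric of $N_i$ and $c_i$
its curvature, with $c_i=0$ if $d=1$. The standard formulas for a warped
product \cite[Chapter 7]{ONeill} are
\begin{align*}
\Ric^{E_i}|_{TM}&=\Ric^M-\frac{d}{w_i}\Hess w_i,\\
\scal^{E_i}&=\scal^M-2d\,\frac{\Delta w_i}{w_i}
+d(d-1)\frac{c_i-\abs{\nabla w_i}^2}{w_i^2}.
\end{align*}
By the first formula, $q=w_i^{-1}\Hess w_i$ does not depend on $i$. By the
second,
\begin{equation}\label{eq:scal}
\frac{c_1-\abs{\nabla w_1}^2}{w_1^2}=\frac{c_2-\abs{\nabla w_2}^2}{w_2^2}
\qquad\text{if }d>1.
\end{equation}

Suppose that $w_2=\lambda w_1$ for a constant $\lambda$. Then $d=1$ or
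$c_2=\lambda^2c_1$. Either way $(N_2,\lambda^2h_2)$ is isometric to
$(N_1,h_1)$, and (1) holds.

Otherwise apply Theorem \ref{thm:line} to $W=\mathrm{span}\set{w_1,w_2}$. It
gives $M=B\times_u\Real$, so $M$ is not compact, and $w_i=uv_i(t)$ with
$v_i>0$ and $v_i''=-\tau v_i$. Thus
\[
E_i=B\times_u\Sigma_i,\qquad\Sigma_i=(\Real\times N_i,\ dt^2+v_i^2h_i),
\]
and (1) holds whenever $\Sigma_1$ is isometric to $\Sigma_2$. If $d=1$, both
surfaces have Gauss curvature $\tau(t)$, so (1) or (2) holds.

Let $d>1$. Since $\abs{\nabla w_i}^2=v_i^2\abs{\nabla u}^2+(v_i')^2$,
equation (\ref{eq:scal}) says that
\[
\sigma=\frac{c_i-(v_i')^2}{v_i^2}
\]
does not depend on $i$. Differentiating $c_i=\sigma v_i^2+(v_i')^2$ gives
\[
\sigma'+2(\sigma-\tau)\frac{v_i'}{v_i}=0,\qquad i=1,2.
\]
The Wronskian of $v_1$ and $v_2$ never vanishes, so $v_1'/v_1\neq v_2'/v_2$
everywhere. Hence $\sigma=\tau$ and $\sigma'=0$. The curvature operator of
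$\Sigma_i$ equals $\tau$ on $\partial_t\wedge TN_i$ and $\sigma$ on
$\wedge^2TN_i$. So $\Sigma_1$ and $\Sigma_2$ are complete simply connected
manifolds of the same dimension and the same constant curvature. They are
therefore isometric, and (1) holds. \qed

\end{document}
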